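\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\md}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[One band function determines the magnetic field]
{Weyl asymptotics and the determination of a magnetic field
by one band function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger operator in the plane with a magnetic field
that depends on one variable and lies between two positive constants
(the Iwatsuka model). We prove that a field having a limit at one end of
the line is determined by the restriction of its lowest band function to
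any interval. This answers a question of Choulli, Kerraoui and Soccorsi.
In the half-plane with de\,Gennes' boundary condition, any one band
function determines both the field and the boundary parameter. We also
obtain a uniqueness theorem for the fundamental mode of Love waves. The
proofs combine analytic continuation in the momentum with Weyl
asymptotics for the fiber operators.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathcal B$ be the set of measurable functions $B$ on $\R$ such that
$b_-\le B\le b_+$ for some constants $0<b_-\le b_+<\infty$, which may
depend on $B$. To $B\in\mathcal B$ we associate the operator
\begin{equation}\label{Op}
P_B=-\partial_x^2+(-i\partial_y-A(x))^2\quad\text{in }L^2(\R^2),\qquad
A(x)=\int_0^xB(t)\md t .
\end{equation}
The Fourier transform in $y$ decomposes $P_B$ into the operators
$$
\mathcal L_B[\xi]=-\partial_x^2+(A(x)-\xi)^2\quad\text{in }L^2(\R),
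\qquad\xi\in\R.
$$
Their eigenvalues $\mu_1(B,\xi)<\mu_2(B,\xi)<\cdots$ are simple and
real-analytic in $\xi$. They are called the {\it band functions}.
Comparison with harmonic oscillators centered at $A^{-1}(\xi)$ gives
\begin{equation}\label{bounds}
(2j-1)b_-\le\mu_j(B,\xi)\le(2j-1)b_+ .
\end{equation}

The operator $P_B$ was introduced by Iwatsuka \cite{Iw}. It describes
transport along a magnetic interface, and $\partial_\xi\mu_j$ is the
velocity of the states in the $j$-th band. The direct problem, which is
to describe the band functions of a given field, is studied in
\cite{Iw,MP,EK,HS,MiPo} among other works. The inverse problem was posed
by Choulli, Kerraoui and Soccorsi \cite{CKS} for non-decreasing fields
$B\in\mathcal B$:
\begin{center}
{\it Does the function $\xi\mapsto\mu_1(B,\xi)$ determine $B$?}
\end{center}
These authors obtain identification results from the currents carried by
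states of the first band. To our knowledge, those results require further
data or further restrictions on the pair of fields, and the question has
remained open. The difficulty is that only one eigenvalue of each fiber is
known, whereas Borg--Marchenko theory and the semi-classical inverse
method \cite{CV} start from a whole spectrum.

Our first theorem gives a positive answer in a larger class of fields.

\begin{thm}\label{thm1}
Let $B,\wt B\in\mathcal B$, and assume that $B$ has a limit at $+\infty$
or at $-\infty$. If $\mu_1(B,\cdot)=\mu_1(\wt B,\cdot)$ on a non-empty
open interval, then $B=\wt B$ almost everywhere.
\end{thm}

No regularity, monotonicity or smallness is assumed, and $\wt B$ is an
arbitrary element of $\mathcal B$. The proof uses only that
$\mu_1(B,\cdot)$ has a limit at one end. A higher band can be used in
place of the first one.

\begin{thm}\label{thm2}
Let $j\ge1$, and let $B,\wt B\in\mathcal B$ both have limits at
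$+\infty$. If $\mu_j(B,\cdot)$ is not constant and coincides with
$\mu_j(\wt B,\cdot)$ on a non-empty open interval, then $B=\wt B$ almost
everywhere.
\end{thm}

By \cite{Iw}, no band function is constant when $B$ has different limits
at $\pm\infty$. Theorems~\ref{thm1} and \ref{thm2} do not cover a pair of
non-constant periodic fields.

In the presence of a boundary, no hypothesis at infinity is needed. For
$\gamma\in\R$, let $\mathcal L_B[\gamma,\xi]$ be the operator
$-\partial_x^2+(A-\xi)^2$ in $L^2(\R_+)$ with the de\,Gennes (Robin)
condition $u'(0)=\gamma u(0)$, and let $\mu_j(B,\gamma,\xi)$ be its
eigenvalues. For $B=1$, these are the model eigenvalues of \cite{Ka}.

\begin{thm}\label{thm3}
Let $j\ge1$, $B,\wt B\in\mathcal B$ and $\gamma,\wt\gamma\in\R$. If
$\mu_j(B,\gamma,\cdot)=\mu_j(\wt B,\wt\gamma,\cdot)$ on a non-empty open
interval, then $\gamma=\wt\gamma$ and $B=\wt B$ almost everywhere in
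$\R_+$.
\end{thm}

The same question has a longer history in seismology. By a {\it medium}
we mean a pair of measurable functions $p,\rho$ on $\R_+$ (rigidity and
density), lying between positive constants, with the following property.
There is a depth $D>0$ such that $p$ and the velocity $c=\sqrt{p/\rho}$
are equal to constants $p_\infty$, $c_\infty$ on $]D,\infty[$, and
$c<c_\infty$ on $]0,D[$. The frequency $\omega_1(k)>0$ of the fundamental
Love mode with wave number $k>0$ is given by
\begin{equation}\label{Love}
\omega_1(k)^2=\inf_{u\in H^1(\R_+),\,u\not\equiv0}
\frac{\int_{\R_+}p\,(|u'|^2+k^2|u|^2)\md x}{\int_{\R_+}\rho\,|u|^2\md x}.
\end{equation}
One of the two media that we compare will satisfy, for some $a>0$ and
$m\ge0$,
\begin{equation}\label{Hyp}
p(x)\le p_\infty,\qquad c_\infty-c(x)\ge a(D-x)^m\qquad(0<x<D).
\end{equation}
The second condition allows a jump at $D$ or a contact of finite order.

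\begin{thm}\label{thm4}
Let $(p,\rho)$ and $(\wt p,\wt\rho)$ be two media, the first of which
satisfies \eqref{Hyp}. Assume that $\omega_1=\wt\omega_1$ on a non-empty
open interval.
\begin{enumerate}
\item We have $c_\infty=\wt c_\infty$, and there exists $\kappa>0$ such
that
$$
|\{x:\wt c(x)<v\}|=\kappa\,|\{x:c(x)<v\}|,\qquad\forall~v\in\,]0,c_\infty].
$$
\item Assume in addition that $c$ and $\wt c$ are non-decreasing, and that
$\rho=f(c)$ and $\wt\rho=f(\wt c)$ with the same function $f$ (a constant,
for instance). Then $c=\wt c$ almost everywhere.
\end{enumerate}
\end{thm}

The study of uniqueness for Love waves goes back to Gerver and Kazhdan
\cite{GK}. The reconstruction results of \cite{CV,dH} use all the modes
at high frequency. We do not know of an earlier result for a single mode
in the generality of Theorem~\ref{thm4}.

\begin{rem}
Take $p=1$ and $\rho=1+q$, where $q\ge0$ is even, bounded, non-increasing
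on $\R_+$ and compactly supported. If $E(v)$ is the ground state energy of
$-\partial_x^2-vq$ in $L^2(\R)$, then $\omega_1(k)^2=v$ for $k^2=v-E(v)$.
Hence $E$ determines $q$ in this class, provided \eqref{Hyp} holds. This
is a case of the geometric spectral inversion problem of Hall \cite{Ha}.
\end{rem}

Part of our argument resembles the method by which Kachmar \cite{Ka}, following
Frank \cite{Fr}, counts magnetic edge states. One separates the tangential
momentum, works with the resulting family of one-dimensional operators,
and uses bracketing to turn a counting function into a phase-space
integral. We use such a formula in the opposite direction. The counting
function of the fibers is constant along a band, so a high band is nearly
a level curve of the phase-space integral, and these level curves
determine the field.

To reach the high bands from a given one, we show that a band function is
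either algebraic or has infinitely many other band functions among its
analytic continuations. Analytic connections between eigenvalues are known
for Hill's operator \cite{Ko,AS} and for the quartic oscillator \cite{EG}.
We need less than the irreducibility statements of those works, and we
obtain it from the subharmonicity argument behind the scarcity theorem for
analytic multifunctions \cite{Au}. The recovery of a profile from a
phase-space integral by Abel inversion is classical, see \cite{CV}.

Section~\ref{Sec2} contains the continuation argument.
Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{Sec3}, and
Theorems~\ref{thm3} and \ref{thm4} in Section~\ref{Sec4}. Two standard
formulas are recalled in the appendix. A tilde always marks the quantities
attached to the second field or medium.

\section{Analysis of the band functions}\label{Sec2}

\subsection{Families of one-dimensional operators}\label{Sec21}
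For $\Sigma\subset\C^2$ and $z\in\C$, write
$\Sigma_z=\{\lambda:(z,\lambda)\in\Sigma\}$. We call $\Sigma$ a {\it
spectral curve} if it is a closed analytic set of pure dimension one and
there are real-analytic functions $\mu_1<\mu_2<\cdots$ on $\R$ such that
$$
\Sigma_z=\{\mu_j(z):j\ge1\},\qquad\forall~z\in\R .
$$
We call it {\it semi-bounded} if, for some constants $C,N>0$,
\begin{equation}\label{semi}
{\rm Re}\,\lambda\ge-C(1+|z|)^N,\qquad\forall~(z,\lambda)\in\Sigma .
\end{equation}

Let $T(z)$, $z\in\C$, be a self-adjoint holomorphic family of type (B)
with compact resolvent, whose eigenvalues are simple for real $z$. Then
$\{(z,\lambda):\lambda\in\sigma(T(z))\}$ is a spectral curve. Indeed, this
set is closed, and a Riesz projection represents it locally as the zero
set of the characteristic polynomial of a holomorphic matrix
\cite[Chapter~VII]{Kato}.

This applies to $\xi\mapsto\mathcal L_B[\xi]$ and to
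$\xi\mapsto\mathcal L_B[\gamma,\xi]$. In both cases multiplication by $A$
has relative bound zero with respect to the operator at $\xi=0$, in the
form sense and in the operator sense. In particular the operator domain
does not depend on $\xi\in\C$. Both curves are semi-bounded, because
$$
{\rm Re}\,(A-\xi)^2\ge-({\rm Im}\,\xi)^2,\qquad
\|u'\|_{L^2(\R_+)}^2+\gamma|u(0)|^2\ge-\gamma^2\|u\|_{L^2(\R_+)}^2 .
$$

\subsection{Analytic continuation of one band}

\begin{prop}\label{dich}
Let $\Sigma$ and $\wt\Sigma$ be spectral curves, with $\Sigma$
semi-bounded. Assume that $\mu_{j_0}=\wt\mu_{j_0}$ on a non-empty open
interval. Then there is a set of indices $J$ containing $j_0$ such that:
\begin{enumerate}
\item for each $j\in J$, there is an index $n(j)$ with
$\mu_j=\wt\mu_{n(j)}$ on $\R$;
\item if $J$ is finite, then $\prod_{j\in J}(\lambda-\mu_j(z))$ is a
polynomial in $(z,\lambda)$.
\end{enumerate}
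\end{prop}

\begin{proof}
Let $\Gamma_j$ be the graph of $\mu_j$ over $\R$. By the identity theorem,
a closed analytic subset of $\C^2$ either contains $\Gamma_j$ or meets it
in a discrete set. The irreducible components of $\Sigma$ form a locally
finite family, so one of them, say $\mathcal C$, contains $\Gamma_{j_0}$.
The analytic subset $\mathcal C\cap\wt\Sigma$ of the irreducible curve
$\mathcal C$ is not discrete. Hence $\mathcal C\subset\wt\Sigma$. Put
$$
J=\{j:\Gamma_j\subset\mathcal C\}.
$$
If $j\in J$, then for each real $z$ there is $n$ with
$\mu_j(z)=\wt\mu_n(z)$. One value of $n$ occurs for uncountably many $z$,
and (1) follows by analyticity.

Suppose now that $J$ has $d<\infty$ elements. For all real $z$ outside a
countable set, we have
\begin{equation}\label{realfib}
\mathcal C_z=\{\mu_j(z):j\in J\}.
\end{equation}
By \eqref{semi}, $\mathcal C$ contains no vertical line, so its fibers are
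discrete. Near each of its points $(z_0,\lambda_0)$, the curve
$\mathcal C$ is therefore the zero set of a Weierstrass polynomial in
$\lambda-\lambda_0$ without multiple factors. The roots of this polynomial
are distinct for $z\ne z_0$ close to $z_0$, and they tend to $\lambda_0$
as $z\to z_0$. We call its degree the multiplicity of $\lambda_0$ in
$\mathcal C_{z_0}$.

Fix $R\ge1$, and put $\Delta=\{|z|<R\}$ and $M=1+C(1+R)^N$. Then
\begin{equation}\label{halfplane}
{\rm Re}\,(\lambda+M)\ge1\qquad(z\in\Delta,\ \lambda\in\mathcal C_z).
\end{equation}

\noindent{\it Step 1. Each fiber has at most $d$ points.}
For $z\in\Delta$, consider the compact set
$$
W_z=\{0\}\cup\{(\lambda+M)^{-1}:\lambda\in\mathcal C_z\}.
$$
It lies in the closed unit disc. It depends continuously on $z$ in the
Hausdorff metric, by the local description above and because $\mathcal C$
is closed. So the function
$$
\delta(z)=\max_{w_0,\dots,w_{d+1}\in W_z}\ \prod_{a<b}|w_a-w_b|
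$$
is continuous. It vanishes exactly when $\mathcal C_z$ has at most $d$
points.

Suppose that $\delta(z_0)>0$, and choose a maximizing tuple $(w_a)$. By
Puiseux's theorem, there are an integer $e\ge1$ and functions
$w_a(\zeta)\in W_{z_0+\zeta^e}$, holomorphic near $\zeta=0$, with
$w_a(0)=w_a$. (If $w_a=0$, take the zero function.) Then
$$
\log\delta(z_0+\zeta^e)\ge\sum_{a<b}\log|w_a(\zeta)-w_b(\zeta)|,
$$
with equality at $\zeta=0$, and the right side is harmonic near $0$.
Averaging over small circles gives the sub-mean value inequality for
$\log\delta$ at $z_0$. Thus $\log\delta$ is subharmonic or identically
$-\infty$. By \eqref{realfib} and continuity, it equals $-\infty$ on
$]-R,R[$. A segment is not polar, so $\delta\equiv0$. Since a multiple
point splits in the nearby fibers, each $\mathcal C_z$ has at most $d$
points even when they are counted with multiplicity.

\smallskip
\noindent{\it Step 2. No point escapes to infinity.}
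Let $U$ be the set of $z\in\Delta$ for which $\mathcal C_z$ has exactly
$d$ points $\lambda_1(z),\dots,\lambda_d(z)$, counted with multiplicity.
It is non-empty by \eqref{realfib} and open by Step~1. On $U$, the
polynomial
$$
\Pi(z,\lambda)=\prod_{a=1}^d(\lambda-\lambda_a(z))
$$
is locally a product of Weierstrass polynomials, so its coefficients are
holomorphic. Define $\Phi=\prod_a(\lambda_a+M)^{-1}$ on $U$ and $\Phi=0$
on $\Delta\setminus U$.

If $z\in U$ tends to $z_0\in\Delta\setminus U$, then
$\max_a|\lambda_a(z)|\to\infty$. Otherwise all $d$ points would converge
along a subsequence, and $\mathcal C_{z_0}$ would have total multiplicity
$d$. By \eqref{halfplane}, $\Phi$ is therefore continuous on $\Delta$. It
is holomorphic where it does not vanish, so it is holomorphic on $\Delta$
by Rad\'o's theorem, and its zeros are isolated. On the other hand,
\eqref{halfplane} shows that
$$
\Psi(z)=\sum_{a=1}^d{\rm Log}\,(\lambda_a(z)+M)
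$$
is continuous and single-valued on $U$, and $\Phi=e^{-\Psi}$. A
holomorphic function has no continuous logarithm in a punctured
neighborhood of a zero. Hence $U=\Delta$.

\smallskip
\noindent{\it Step 3. Polynomial growth.}
The function $G=e^{\Psi/d}$ is holomorphic in $\Delta$ and has positive
real part. Since $\mathcal C_0\subset\R$, we have
$0<G(0)\le M+\max_a|\lambda_a(0)|$. The Schwarz lemma for the half-plane
gives $|G(z)|\le3G(0)$ for $|z|\le R/2$. Using \eqref{halfplane} once
more, we get
$$
|\lambda_a(z)+M|\le|G(z)|^d\le C'(1+R)^{Nd}\qquad(|z|\le R/2),
$$
with $C'$ independent of $R$. As $R$ is arbitrary, the coefficients of
$\Pi$ are entire functions of polynomial growth, hence polynomials.
Assertion (2) now follows from \eqref{realfib} and continuity.
\end{proof}

\subsection{The lowest band on the line}

\begin{lem}\label{flat}
Let $B\in\mathcal B$. If $\mu_1(B,\cdot)$ is equal to a constant
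$\lambda$, then $B=\lambda$ almost everywhere.
\end{lem}

\begin{proof}
The spectral curve contains $\R\times\{\lambda\}$, hence
$\C\times\{\lambda\}$. Let $\xi=\sigma+i\tau$, and let $u\not\equiv0$
satisfy $\mathcal L_B[\xi]u=\lambda u$. The function $\bar uu'$ and its
derivative are integrable, and the equation gives
$$
{\rm Im}\,(\bar uu')(x)=2\tau\int_x^\infty(A-\sigma)|u|^2\md t
=2\tau\int_{-\infty}^x(\sigma-A)|u|^2\md t .
$$
Since $A$ is increasing, the first integral is positive if
$A(x)\ge\sigma$, and the second is positive if $A(x)\le\sigma$. So for
$\tau\ne0$, the function $u$ has no zero and ${\rm Im}\,(u'/u)$ has the
sign of $\tau$. For $\tau=0$, $u$ is a ground state and again has no zero.

It follows that the kernel of the holomorphic Fredholm family
$\mathcal L_B[\xi]-\lambda$ has dimension one for every $\xi\in\C$. We can
thus choose $u$ locally holomorphic in $\xi$, and
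$Y(x,\xi)=u'(x)/u(x)$ is entire in $\xi$. An entire function that is real
on $\R$ and maps the upper half-plane into itself is affine with positive
slope, by the Herglotz representation. Hence $Y=Y_1(x)\xi+Y_0(x)$, where
$Y_1>0$ and $Y_0$ are of class $C^1$. Comparing powers of $\xi$ in
$\partial_xY+Y^2=(A-\xi)^2-\lambda$, we find successively $Y_1=1$,
$Y_0=-A$ and $Y_0'=-\lambda$.
\end{proof}

From now on we describe a field $B\in\mathcal B$ by the function
$$
g=(A^{-1})',\qquad 1/b_+\le g\le1/b_- .
$$
It determines $B$, because $A(0)=0$. Let $\mathcal B_\infty$ be the set of
$B\in\mathcal B$ for which there is a constant $g_\infty$ such that
\begin{equation}\label{weak}
g(\cdot+r)\to g_\infty\quad\text{weakly-$*$ in }L^\infty(\R)
\quad\text{as }r\to+\infty .
\end{equation}
This set contains every $B\in\mathcal B$ that has a limit at $+\infty$.

\begin{lem}\label{limit}
A field $B\in\mathcal B$ belongs to $\mathcal B_\infty$ if and only if
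$\mu_1(B,\xi)$ has a limit as $\xi\to+\infty$. The limit is then
$1/g_\infty$.
\end{lem}

\begin{proof}
Put $A_r(x)=A(x+A^{-1}(r))-r$. This function vanishes at $0$, its
derivative lies in $[b_-,b_+]$, and $(A_r^{-1})'=g(\cdot+r)$. Its lowest
band function is $\mu_1(B,\cdot+r)$. The family $(A_r)$ is relatively
compact for locally uniform convergence, and \eqref{weak} is equivalent to
$A_r(x)\to x/g_\infty$ in this topology. Since $|A_r(x)|\ge b_-|x|$, the
min-max principle shows that convergence of a sequence $A_{r_i}$ implies
pointwise convergence of its lowest band functions.

Thus \eqref{weak} implies $\mu_1(B,r)\to1/g_\infty$. Conversely, suppose
that $\mu_1(B,r)\to\lambda$. Then every limit point of $(A_r)$ as
$r\to+\infty$ has the constant lowest band function $\lambda$. By
Lemma~\ref{flat}, this limit point is $x\mapsto\lambda x$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}\label{Sec3}

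\subsection{The counting function of the fibers}
We parametrize the momentum and the energy by the values $s<r$ of $A$ at
the two turning points. Thus we put
\begin{align*}
N(s,r)&={\rm Card}\Big\{j:\ \mu_j\Big(B,\frac{s+r}2\Big)
\le\frac{(r-s)^2}4\Big\},\\
I(s,r)&=\frac1\pi\int_s^r\sqrt{(t-s)(r-t)}\;g(t)\md t .
\end{align*}

\begin{lem}\label{weyl}
For each $B\in\mathcal B$, there is a constant $C>0$ such that
$$
|N(s,r)-I(s,r)|\le C\log(r-s)\qquad\text{whenever }r-s\ge2 .
$$
\end{lem}

\begin{proof}
Let $\ell=r-s$ and $Q=(A-s)(r-A)$. Then $N(s,r)$ is the number of
non-positive eigenvalues of $-\partial_x^2-Q$, and
$I(s,r)=\pi^{-1}\int\sqrt{Q_+}\md x$. Impose Dirichlet conditions at the
four points where $A$ takes the values $s$, $s+1/\ell$, $r-1/\ell$ and
$r$. This changes the count by at most $4$.

On the two half-lines $Q\le0$, and they contribute nothing. The two short
intervals have length at most $1/(b_-\ell)$, and $0\le Q\le1$ there. They
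contribute $\mathcal O(1)$ to the count and to the integral.

On the middle interval $[x_1,x_2]$, the function $Q$ is Lipschitz, first
increasing and then decreasing, and $3/4\le Q\le\ell^2/4$. Let
$u''+Qu=0$ with $u(x_1)=0$ and $u'(x_1)=1$. Write
$u'+i\sqrt Q\,u=\varrho e^{i\theta}$ with $\varrho>0$ and $\theta(x_1)=0$.
Then
$$
\theta'=\sqrt Q+\frac{Q'}{4Q}\sin2\theta,\qquad
\int_{x_1}^{x_2}\frac{|Q'|}Q\md x\le2\log\frac{\ell^2}3 .
$$
By Sturm's oscillation theorem, the contribution of $[x_1,x_2]$ to the
count is the integer part of $\theta(x_2)/\pi$. The lemma follows.
\end{proof}

\subsection{An expansion of the phase-space integral}
We now keep the left turning point bounded and send the right one to
infinity. For $s\in\R$, let
$$
E_s(t)=(t-s)_+^{-1/2}-t_+^{-1/2},
$$
where $t_+^{-1/2}$ is understood to be $0$ for $t\le0$. The map
$s\mapsto E_s$ is continuous from $\R$ to $L^1(\R)$, and $\int E_s\md t=0$.
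For $h\in L^\infty(\R)$, put
$$
F_h(s)=-\frac1{2\pi}\int_0^s\Big(\int_\R E_y(t)h(t)\md t\Big)\md y .
$$

\begin{lem}\label{expansion}
Let $B\in\mathcal B_\infty$. There are functions $\alpha(r)$ and
$\beta(r)$, both asymptotic to $g_\infty r/4$ as $r\to+\infty$, such that
$$
I(s,r+\sigma)-I(0,r)=\beta(r)\sigma-\alpha(r)s+\sqrt r\,F_g(s)+o(\sqrt r)
$$
as $r\to+\infty$, uniformly for $(s,\sigma)$ in bounded sets.
\end{lem}

\begin{proof}
Put $K_{s,r}(t)=(r-t)_+^{1/2}(t-s)_+^{-1/2}$. For $s<r$, this kernel
depends continuously on $(s,r)$ in $L^1(\R)$, and its integral is
$\pi(r-s)/2$. The function $I$ is of class $C^1$, and its partial
derivatives are
\begin{align*}
\partial_1I(s,r+\sigma)&=-\frac1{2\pi}\int K_{s,r+\sigma}(t)\,g(t)\md t,\\
\partial_2I(s,r+\sigma)&=\frac1{2\pi}\int K_{-\sigma,r-s}(t)\,g(r-t)\md t .
\end{align*}
Define $\alpha(r)=-\partial_1I(0,r)$ and $\beta(r)=\partial_2I(0,r)$. By
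\eqref{weak}, the mean of $g$ over $[r,r+1]$ tends to $g_\infty$. Hence
$g(r\,\cdot)\to g_\infty$ weakly-$*$ in $L^\infty(]0,1[)$, and the
substitution $t=ry$ gives the stated behavior of $\alpha$ and $\beta$.

Let $|s|,|\sigma|\le M$ and $r>2M$. We claim that
\begin{equation}\label{kernel}
\|K_{s,r+\sigma}-K_{0,r}-\sqrt r\,E_s\|_{L^1(\R)}\le C_M .
\end{equation}
The function to be estimated is
$$
(K_{s,r+\sigma}-K_{s,r})+\big((r-t)_+^{1/2}-r^{1/2}\big)E_s .
$$
The first term has constant sign and integral $\pi\sigma/2$. In the second
term, $E_s$ is supported in $[-M,\infty[$, is bounded in $L^1$, and is
$\mathcal O(t^{-3/2})$ for $t\ge2M$. On its support, the other factor has
modulus at most $\min(|t|r^{-1/2},r^{1/2})$. This proves \eqref{kernel}.

Applying \eqref{kernel} to $(s,\sigma)$ and to $(-\sigma,-s)$, we obtain
\begin{align*}
\partial_1I(s,r+\sigma)&=-\alpha(r)+\sqrt r\,F_g'(s)+\mathcal O(1),\\
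\partial_2I(s,r+\sigma)&=\beta(r)
+\frac{\sqrt r}{2\pi}\int E_{-\sigma}(t)\,g(r-t)\md t+\mathcal O(1).
\end{align*}
By \eqref{weak}, the last integral tends to $g_\infty\int E_{-\sigma}=0$.
The convergence is uniform in $|\sigma|\le M$, since these kernels form a
compact subset of $L^1$. It remains to integrate along the segment from
$(0,r)$ to $(s,r+\sigma)$.
\end{proof}

The term of order $\sqrt r$ is larger than the error in
Lemma~\ref{weyl}, and it carries the information that we need.

\begin{prop}\label{level}
Let $B,\wt B\in\mathcal B_\infty$. Let $(j_i)$ and $(n_i)$ be sequences of
integers with $j_i\to\infty$. Assume that for every $i$ and every
$s\in\R$, there exists $r>s$ such that
$$
N(s,r)=j_i\quad\text{and}\quad\wt N(s,r)=n_i .
$$
Then $\wt g=\kappa g$ almost everywhere, where
$\kappa=\wt g_\infty/g_\infty$.
\end{prop}

\begin{proof}
Let $r_i$ be a value of $r$ corresponding to $s=0$. Fix $s\in\R$, and let
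$r_i+\sigma_i$ be a value corresponding to $s$. By \eqref{bounds}, both
$r_i$ and $r_i+\sigma_i-s$ are comparable to $\sqrt{j_i}$.
Lemma~\ref{weyl} gives
\begin{equation}\label{const}
\begin{split}
I(s,r_i+\sigma_i)-I(0,r_i)&=\mathcal O(\log r_i),\\
\wt I(s,r_i+\sigma_i)-\wt I(0,r_i)&=\mathcal O(\log r_i).
\end{split}
\end{equation}
By Lemma~\ref{expansion},
$I(s,r_i+s\pm1)-I(0,r_i)\sim\pm g_\infty r_i/4$. Since $I$ is increasing
in its second variable, it follows that $|\sigma_i-s|<1$ for large $i$. We
may therefore insert Lemma~\ref{expansion} in \eqref{const}, which yields
\begin{align*}
\beta(r_i)\sigma_i-\alpha(r_i)s+\sqrt{r_i}\,F_g(s)&=o(\sqrt{r_i}),\\
\wt\beta(r_i)\sigma_i-\wt\alpha(r_i)s+\sqrt{r_i}\,F_{\wt g}(s)
&=o(\sqrt{r_i}).
\end{align*}
Put $\kappa_i=\wt\beta(r_i)/\beta(r_i)$, so that $\kappa_i\to\kappa$, and
put $h=\wt g-\kappa g$. Eliminating $\sigma_i$, we find
$$
F_h(s)=\lim_{i\to\infty}
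\frac{\wt\alpha(r_i)-\kappa_i\alpha(r_i)}{\sqrt{r_i}}\;s .
$$
The fraction does not depend on $s$, so $F_h$ is linear. As $E_0=0$, we
have $F_h'(0)=0$. Hence $\int E_sh\md t=0$ for every $s$. Since
$E_{s+y}-E_y=E_s(\cdot-y)$, this implies
$$
\int E_s(t-y)h(t)\md t=0,\qquad\forall~s,y\in\R .
$$
For $\eta\neq0$, the Fourier transform of $E_s$ at $\eta$ is
$\sqrt\pi\,(i\eta)^{-1/2}(e^{-is\eta}-1)$. As $s$ varies, these functions
have no common zero in $\R\setminus\{0\}$. By Wiener's theorem
\cite[Theorem~9.3]{Ru}, the Fourier transform of $h$ is supported in
$\{0\}$. Thus $h$ is a bounded polynomial, that is, a constant. By
\eqref{weak}, this constant is $\wt g_\infty-\kappa g_\infty=0$.
\end{proof}

\subsection{End of the proofs}

\begin{prop}\label{main}
Let $B,\wt B\in\mathcal B_\infty$. If $\mu_{j_0}(B,\cdot)$ is not constant
and coincides with $\mu_{j_0}(\wt B,\cdot)$ on a non-empty open interval,
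then $B=\wt B$ almost everywhere.
\end{prop}

\begin{proof}
Let $J$ be given by Proposition~\ref{dich}. Suppose that $J$ is finite.
The coefficients of $\prod_{j\in J}(\lambda-\mu_j(B,\xi))$ are then
polynomials in $\xi$. They are bounded on $\R$ by \eqref{bounds}, hence
constant. So $\mu_{j_0}(B,\cdot)$ is constant, contrary to the hypothesis.
Therefore $J$ is infinite.

Let $j\in J$ and $s\in\R$. Since $\mu_j(B,\cdot)$ is continuous and
bounded, there is $\xi$ with $\xi-\sqrt{\mu_j(B,\xi)}=s$. For
$r=\xi+\sqrt{\mu_j(B,\xi)}$, we have $N(s,r)=j$ and $\wt N(s,r)=n(j)$.
Proposition~\ref{level} gives $\wt g=\kappa g$, that is,
$\wt A(x)=A(x/\kappa)$.

Consequently $\mathcal L_{\wt B}[\xi]$ is unitarily equivalent to
$-\kappa^{-2}\partial_x^2+(A-\xi)^2$. By the min-max principle, the
$j_0$-th eigenvalue of this operator is strictly decreasing in $\kappa$.
Hence $\kappa=1$.
\end{proof}

Theorem~\ref{thm2} is a special case of Proposition~\ref{main}.

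\begin{proof}[Proof of Theorem~\ref{thm1}]
Replacing $B(x)$ by $B(-x)$ changes $\xi$ into $-\xi$, so we may assume
that $B$ has a limit at $+\infty$. By analyticity, the two band functions
agree on $\R$. If they are constant, Lemma~\ref{flat} gives the result.
Otherwise we apply Lemma~\ref{limit} twice: $B\in\mathcal B_\infty$, so
the common band function has a limit at $+\infty$, so
$\wt B\in\mathcal B_\infty$. We conclude by Proposition~\ref{main}.
\end{proof}

\begin{rem}
Proposition~\ref{level} also shows that, for a non-constant
$B\in\mathcal B_\infty$, the spectrum of $P_B$ contains a half-line.
Indeed, if $\lambda_i\to\infty$ lie outside the spectrum, then
$N(s,s+2\sqrt{\lambda_i})$ does not depend on $s$. The same is true for
$\wt B=1$, so $g$ is constant. For fields in $\mathcal B$, this proves the
conjecture of Exner and Kova\v r\'\i k \cite{EK} that a non-trivial
compactly supported perturbation of a constant field leaves only finitely
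many gaps.
\end{rem}

\section{Boundary effects}\label{Sec4}

\subsection{The half-plane with de\,Gennes' condition}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Denote the given index by $j_0$, write $\mu_j(\xi)=\mu_j(B,\gamma,\xi)$,
and let $J$ be given by Proposition~\ref{dich}.

\smallskip
\noindent{\it Step 1. The set $J$ is infinite.}
Test functions supported in $[A^{-1}(\xi),A^{-1}(\xi)+1]$ and the bound
$\mu_j\ge-\gamma^2$ show that each $\mu_j$ is bounded on $\R_+$. For
$\xi\le0$, we have $\mu_j(\xi)\ge\xi^2-\gamma^2$. So a finite non-empty
sum of band functions is never a polynomial.

\smallskip
\noindent{\it Step 2. The potentials differ by a dilation.}
Fix $r>0$. For $R\ge0$, let $\mathcal N(R)$ be the number of indices $j$
with $\mu_j(r-R)\le R^2$. The function
$$
R^2-(A-r+R)^2=(r-A)(2R-r+A)
$$
is negative where $A>r$. Where $0\le A\le r$, it lies between
$(2R-r)(r-A)$ and $2R(r-A)$. Imposing a Dirichlet condition at $A^{-1}(r)$
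and using \eqref{AppWeyl}, we get as $R\to\infty$
$$
\mathcal N(R)=\frac{\sqrt{2R}}\pi\big(\mathcal W(r)+o(1)\big),\qquad
\mathcal W(r)=\int_0^\infty(r-A(x))_+^{1/2}\md x>0 .
$$
Let $j\in J$ be large. Then $\mu_j(r-R)-R^2$ is positive at $R=0$, and it
is non-positive for large $R$ because $\mathcal N(R)\to\infty$. So it
vanishes at some $R_j$. We have $\mathcal N(R_j)=j$ and
$\wt{\mathcal N}(R_j)=n(j)$. Since $\mathcal N$ is locally bounded,
$R_j\to\infty$, and therefore
$$
\lim_{j\in J,\ j\to\infty}\frac{n(j)}j
=\frac{\wt{\mathcal W}(r)}{\mathcal W(r)} .
$$
The left side does not depend on $r$. Hence
$\wt{\mathcal W}=\kappa\mathcal W$ with a constant $\kappa>0$. By
\eqref{AppAbel}, we obtain
$\int_0^\infty(s-\wt A)_+\md x=\kappa\int_0^\infty(s-A)_+\md x$ for all
$s>0$. Differentiation gives $\wt A^{-1}=\kappa A^{-1}$ on $\R_+$.

\smallskip
\noindent{\it Step 3. We have $\kappa=1$ and $\gamma=\wt\gamma$.}
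Suppose that $\kappa\ne1$. Exchanging the two operators if necessary, we
may assume that $\kappa<1$. Let $\mathfrak q_\xi$ be the quadratic form of
$\mathcal L_B[\gamma,\xi]$. After a dilation, the form of
$\mathcal L_{\wt B}[\wt\gamma,\xi]$ becomes
$$
\wt{\mathfrak q}_\xi(v)=\mathfrak q_\xi(v)+(\kappa^{-2}-1)\|v'\|^2
+(\kappa^{-1}\wt\gamma-\gamma)|v(0)|^2 .
$$
Let $v$ be a unit vector in the span of the first $j_0$ eigenfunctions of
$\wt{\mathfrak q}_\xi$, and let $\xi\to+\infty$. The estimates below are
uniform in $v$.

Since $\wt{\mathfrak q}_\xi(v)\le\wt\mu_{j_0}(\xi)$ is bounded above and
$\|v\|_\infty^2\le2\|v'\|$, both $\|v'\|$ and $\|(A-\xi)v\|$ are bounded.
Hence $\|v\|_{L^2(]0,1[)}\to0$, and so $v(0)\to0$. Moreover, at least half
of the mass of $v$ lies in an interval of bounded length around
$A^{-1}(\xi)$. Thus $\|v\|_\infty$, and with it $\|v'\|$, is bounded away
from zero. The min-max principle now gives
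$\mu_{j_0}(\xi)<\wt\mu_{j_0}(\xi)$ for large $\xi$. This is impossible,
since the two functions agree on $\R$ by analyticity.

So $\kappa=1$ and $B=\wt B$ on $\R_+$. Finally
$\partial_\gamma\mu_{j_0}=|\varphi(0)|^2>0$, where $\varphi$ is the
normalized eigenfunction. Hence $\gamma=\wt\gamma$.
\end{proof}

\subsection{A family of Robin problems for Love waves}
Given a medium, put $q=c^{-2}-c_\infty^{-2}$, which is positive on
$]0,D[$, and $q^*={\rm ess\,sup}\,q$. For $\gamma\in\C$, consider the
eigenvalue problem
\begin{equation}\label{Robin}
\left\{\begin{array}{l}
-(pu')'+\gamma^2pu=\lambda\,pq\,u\quad\text{in }]0,D[,\\[2pt]
(pu')(0)=0,\quad(pu')(D)+\gamma p_\infty u(D)=0 .
\end{array}\right.
\end{equation}
Here the Robin parameter plays the role of the momentum. The problem is
associated with the form
\begin{equation}\label{RobinForm}
H^1(]0,D[)\ni u\mapsto
\int_0^Dp\,(|u'|^2+\gamma^2|u|^2)\md x+\gamma p_\infty|u(D)|^2
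\end{equation}
in $L^2(]0,D[\,;pq\md x)$. The embedding $H^1\subset C([0,D])$ is compact,
and $C([0,D])$ embeds injectively in the weighted space. By Ehrling's
lemma, the terms containing $\gamma$ have relative form bound zero. We are
thus in the setting of Subsection~\ref{Sec21}, and we obtain a spectral
curve. Its band functions are denoted by $\mu_j(\gamma)$.

\begin{lem}\label{LoveLem}
Under \eqref{Hyp}, this spectral curve is semi-bounded. Moreover, if $J$
is a finite set containing $1$, then $S=\sum_{j\in J}\mu_j$ is not a
polynomial.
\end{lem}

\begin{proof}
By \eqref{Hyp}, $pq\ge a'(D-x)^m$ with $a'>0$. Let $\int pq|u|^2\md x=1$
and $0<\varepsilon<D/2$. Then
$\int_0^{D-\varepsilon}|u|^2\md x\le C\varepsilon^{-m}$. Comparing $u$
with its values on $[D-2\varepsilon,D-\varepsilon]$, we get
$$
\sup_{[D-\varepsilon,D]}|u|^2\le C\varepsilon^{-m-1}+4\varepsilon\|u'\|^2,
\qquad
\|u\|^2\le C\varepsilon^{-m}+4\varepsilon^2\|u'\|^2 .
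$$
Take $\varepsilon=\varepsilon_0/(1+|\gamma|)$ with $\varepsilon_0$ small.
The real part of \eqref{RobinForm} is then at least
$-C(1+|\gamma|)^{m+2}$, which proves \eqref{semi}.

Now let $\gamma>0$. The min-max principle gives
$$
\gamma^2/q^*\le\mu_j(\gamma)\le C_j(1+\gamma^2),\qquad
\mu_j(-\gamma)\le\mu_j(\gamma).
$$
Also $\mu_1(-\gamma)<0$. Indeed, since $p\le p_\infty$, the form with
parameter $-\gamma$ takes on $u=e^{\gamma x}$ the value
$$
2\gamma^2\int_0^Dp\,e^{2\gamma x}\md x-\gamma p_\infty e^{2\gamma D}
\le-\gamma p_\infty .
$$
It follows that $S(\gamma)-S(-\gamma)\ge\gamma^2/q^*$. If $S$ were a
polynomial, its degree would be at most $2$, and $S(\gamma)-S(-\gamma)$
would be linear. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
{\it Step 1. Reduction to \eqref{Robin}.}
The operator associated with \eqref{Love} has essential spectrum
$[c_\infty^2k^2,\infty[$. The test function $e^{-\varepsilon(x-D)_+}$,
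with $\varepsilon>0$ small, shows that $\omega_1(k)<c_\infty k$. Thus
$\omega_1(k)^2$ is a simple isolated eigenvalue. It is real-analytic in
$k>0$, so $\omega_1=\wt\omega_1$ on $]0,\infty[$.

For $x\ge D$, the positive eigenfunction is a multiple of
$e^{-\gamma(k)x}$, where
$$
\gamma(k)=\sqrt{k^2-\omega_1(k)^2/c_\infty^2}\in\,]0,k[ .
$$
Its restriction to $]0,D[$ solves \eqref{Robin} with $\gamma=\gamma(k)$
and $\lambda=\omega_1(k)^2$. Since it has no zero,
$\omega_1(k)^2=\mu_1(\gamma(k))$.

We have $\mu_1(0)=0$ and $\mu_1'(0)=p_\infty/\int_0^Dpq\md x>0$. Hence
$\gamma(k)=\mathcal O(k^2)$ as $k\to0$, and
\begin{equation}\label{phase}
\lim_{k\to0}\omega_1(k)/k=c_\infty .
\end{equation}
The same holds for the second medium, so $c_\infty=\wt c_\infty$ and
$\gamma(k)=\wt\gamma(k)$. Therefore $\mu_1=\wt\mu_1$ on an interval
$]0,\gamma_0[$. By Lemma~\ref{LoveLem}, the set $J$ of
Proposition~\ref{dich} is infinite.

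\smallskip
\noindent{\it Step 2. Proof of (1).}
Fix $t\in[0,q^*[$. By \eqref{AppWeyl}, as $\Lambda\to\infty$,
\begin{equation}\label{LoveWeyl}
{\rm Card}\{j:\mu_j(\sqrt t\,\Lambda)\le\Lambda^2\}
=\frac\Lambda\pi\big(\mathcal W(t)+o(1)\big),
\end{equation}
where now $\mathcal W(t)=\int_0^\infty(q-t)_+^{1/2}\md x>0$. The same
formula holds for the second medium, with $\wt{\mathcal W}(t)\ge0$.

Let $j\in J$ with $j\ge2$. The function
$\mu_j(\sqrt t\,\Lambda)-\Lambda^2$ is positive at $\Lambda=0$, and it is
non-positive for large $\Lambda$ by \eqref{LoveWeyl}. So it vanishes at
some $\Lambda_j>0$, and $\Lambda_j^2\ge\mu_j(0)\to\infty$. At
$\Lambda=\Lambda_j$, the two counting functions are equal to $j$ and
$n(j)$. Thus $n(j)/j\to\wt{\mathcal W}(t)/\mathcal W(t)$, and this ratio
is a constant $\kappa$ independent of $t$. Taking $t=0$ shows that
$\kappa>0$. By continuity $\wt{\mathcal W}(q^*)=0$, and since
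$\wt{\mathcal W}$ is non-increasing, $\wt{\mathcal W}=\kappa\mathcal W$ on
all of $[0,\infty[$.

Formula \eqref{AppAbel} now gives
$\int(\wt q-s)_+\md x=\kappa\int(q-s)_+\md x$ for $s\ge0$. Taking right
derivatives, we obtain $|\{\wt q>s\}|=\kappa|\{q>s\}|$, which is
assertion~(1).

\smallskip
\noindent{\it Step 3. Proof of (2).}
For non-decreasing velocities, (1) means that $\wt c(x)=c(x/\kappa)$
almost everywhere. By hypothesis, the same relation then holds for the
densities and for the rigidities. A dilation in \eqref{Love} gives
$\wt\omega_1(k)=\omega_1(\kappa k)/\kappa$. So the function
$\omega_1(k)/k$ is invariant under $k\mapsto\kappa k$. If $\kappa\ne1$,
then \eqref{phase} forces it to be identically $c_\infty$, which
contradicts $\omega_1(k)<c_\infty k$. Hence $\kappa=1$.
\end{proof}

\appendix
\section{Two classical formulas}

Let $p$ be a measurable function on a bounded interval $]0,L[$, lying
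between two positive constants, and let $V\in L^\infty(]0,L[)$ be real.
Let $\mathfrak n(\Lambda)$ be the number of non-positive eigenvalues of
$u\mapsto-(pu')'-\Lambda^2Vu$ with separated self-adjoint boundary
conditions. Then (see \cite{AM})
\begin{equation}\label{AppWeyl}
\mathfrak n(\Lambda)=\frac\Lambda\pi\int_0^L\sqrt{V_+/p}\md x+o(\Lambda)
\qquad(\Lambda\to\infty).
\end{equation}
The boundary conditions may depend on $\Lambda$, since replacing them by
Dirichlet conditions changes $\mathfrak n(\Lambda)$ by at most $2$.

We have also used Abel's identity, which is a Beta integral:
\begin{equation}\label{AppAbel}
\int_\R(b-t)_+^{-1/2}(t-a)_+^{1/2}\md t
=\int_\R(b-t)_+^{1/2}(t-a)_+^{-1/2}\md t=\frac\pi2(b-a)_+ .
\end{equation}

\end{document}
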